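\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\tf}{\mathfrak t}
\newcommand{\n}{\mathfrak n}
\newcommand{\Y}{\mathbf Y}
\newcommand{\B}{\mathbf B}
\newcommand{\R}{\mathcal R}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Characters of twisted Yangians and inner forms]{Irreducible characters of twisted Yangians and inner forms}
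\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the simple highest weight modules of the twisted Yangians of two nontrivial involutions in the same inner class, and show that their characters agree up to an explicit product over the positive roots. Consequently, for every simple Lie algebra, the characters of all finite-dimensional simple modules are determined by those of the quasi-split twisted Yangians.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A principal reason for realizing a quantum group by convolution is to find its irreducible characters. For Yangians and quantum loop algebras this was achieved with partial flag varieties in type A \cite{GV93}, and with quiver varieties in type ADE \cite{Va00,Na04}.

The same problem for twisted Yangians, the coideal subalgebras attached to symmetric pairs $(\g,\g^\theta)$, is much less understood. Su and Yang constructed simple modules of the quasi-split twisted Yangian of type $\mathrm{AIII}_{2n}$ from Steinberg varieties of type C, and expressed their multiplicities in standard modules by intersection cohomology \cite{SY26}. They asked how these modules compare with the modules of Molev and Ragoucy, which are classified for every signature \cite{MR02}. Twisted Yangians also act on the cohomology of $\sigma$-quiver varieties \cite{Li19,Na25}, and weight modules of their truncations are studied in \cite{SSX26}. All these constructions, like the current presentation \cite{LZ25} on which several of them rest, concern quasi-split pairs. For other pairs there are highest weight classifications in classical types \cite{MR02,Mo07,GRW17} and a Schur--Weyl functor in type AIII \cite{CGM14}. We know of no earlier result on irreducible characters that applies to all symmetric pairs.

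This paper shows that the restriction to quasi-split pairs loses no information about characters. Let $\g$ be a complex simple Lie algebra with simple roots $\alpha_i$, $i\in I$. Fix an automorphism $i\mapsto\bar i$ of the Dynkin diagram of order at most two. Up to conjugacy, the involutions in the corresponding inner class are given on Chevalley generators by
\begin{equation}\label{equ:theta}
\theta(x_i^\pm)=(-1)^{\eta_i}x^\pm_{\bar i},\qquad \eta\in\{0,1\}^I,\quad \eta_i=0\text{ if }\bar i\neq i.
\end{equation}
We always assume $\theta\neq\id$. Taking $\eta_i=1$ at every fixed node gives the quasi-split involution. The twisted Yangian $\B_\theta$ has a simple highest weight module $L_\theta(\Lambda)$ for each tuple of series $\Lambda_i(u)=u^{\eta_i}+\text{lower terms}$, see Section \ref{subsec:hw}. Its character is taken with respect to a Cartan subalgebra of $\g^\theta$ common to all the involutions \eqref{equ:theta}, and is normalized to have highest term $1$.

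Let $\theta'$ be a second such involution, given by $\eta'$. Choose nodes $i_1,\dots,i_m$ and signs $\sigma_1,\dots,\sigma_m$ with $\sum_{j:\,i_j=i}\sigma_j=\eta'_i-\eta_i$ for all $i$. For $\gamma\in\C^m$, define the tuple $\Gamma_\gamma$ by
\begin{equation}\label{equ:Gamma}
\Gamma_{\gamma,i}(u)=\prod_{j:\,i_j=i}(u-\gamma_j)^{\sigma_j}.
\end{equation}
For a positive root $\alpha$, let $n_\alpha$ be the sum over $j$ of the coefficient of $\alpha_{i_j}$ in $\alpha$. Put
\begin{equation}\label{equ:P}
P_{\theta'}=\prod_{\{\alpha,\bar\alpha\}}(1-e^{-\alpha})^{-m_\alpha},
\end{equation}
where the product runs over the orbits of positive roots, and
\[
m_\alpha=\begin{cases}\#\{0\le k<n_\alpha\mid \theta'=(-1)^k\text{ on }\g_\alpha\}&\text{if }\bar\alpha=\alpha,\\ (n_\alpha+n_{\bar\alpha})/2&\text{if }\bar\alpha\ne\alpha.\end{cases}
\]

\begin{thm}[Theorems \ref{thm:main}, \ref{thm:rational} and \ref{thm:fd}]\label{thm:intro}
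Let $\theta,\theta'$ be as above.
\begin{enumerate}
\item If $\Lambda$ is a tuple of rational functions, then for very general $\gamma$,
\[\ch L_{\theta'}(\Lambda\Gamma_\gamma)=P_{\theta'}\cdot\ch L_\theta(\Lambda).\]
\item Every finite-dimensional simple $\B_\theta$-module $L$ is isomorphic to $L_\theta(\Lambda)$ for a rational $\Lambda$.
\item For such $L$ there are explicit nodes $i_j$ and explicit finite-dimensional simple $\B_{\theta'}$-modules $L^N$, $N\in\mathbb Z_{\ge0}^m$, such that coefficientwise
\[P_{\theta'}\cdot\ch L=\max_N\ \ch L^N.\]
Each $L^N$ is a composition factor of a finite-dimensional module of the Yangian of $\g$.
\end{enumerate}
\end{thm}

The algebras $\B_\theta$ and $\B_{\theta'}$ are compared without any homomorphism between them. We record the highest matrix coefficient of $L_\theta(\Lambda)$ as a family of vectors in finite-dimensional modules of the Yangian. These vectors are the unique solutions of linear equations which involve $\Lambda$ but not $\theta$, see Proposition \ref{prop:balanced}. When $\gamma$ tends to infinity, the contravariant pairing of $L_{\theta'}(\Lambda\Gamma_\gamma)$ then degenerates to the product of the pairing of $L_\theta(\Lambda)$ and that of a Fock space. This gives one inequality in (1). Passing from $\theta$ to $\theta'$ and back forces equality.

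For $\g=\mathfrak{sl}_{2n+1}$, the inner quasi-split algebra $\B_{\theta'}$ is isomorphic to the algebra studied in \cite{SY26}, by \cite{HL26,Lu26}. Hence this one algebra governs the irreducible characters of type AIII in all signatures $(p,2n+1-p)$. Likewise the split forms of $F_4$, $E_7$ and $E_8$ govern all their other noncompact real forms. Theorem \ref{thm:intro} is a reduction: we do not compute the quasi-split characters themselves, nor do we match our parameters with the geometric ones of \cite{SY26}.

Several ingredients have precedents. The generators in Section \ref{sec:boundary} come from Sklyanin's dressing \cite{Sk88} of Regelskis's universal K-matrix \cite{Re26}. Modules of twisted Yangians are encoded as vectors in spin chains in the theory of matrix product states \cite{PPV19}, and our equations are modelled on the ratios of Baxter polynomials in overlap formulas \cite{Go22}. Lemma \ref{lem:T} is the familiar commutation relation of abelian transfer operators, cf.\ \cite{GW23}. Lengthening Kirillov--Reshetikhin strings is an idea of Hernandez and Jimbo \cite{HJ12}. The product \eqref{equ:P} is a twisted analogue of the products conjectured in \cite{MY14} and studied in \cite{Ne25}.

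The paper is organized as follows. Section \ref{sec:yangians} collects facts on Yangians and twisted Yangians. Section \ref{sec:boundary} constructs the vectors mentioned above and finds their equations. Section \ref{sec:main} derives the character identity from a lower bound, and Section \ref{sec:rep} treats finite-dimensional modules. The lower bound is proved in Section \ref{sec:bound}.

\section{Yangians and twisted Yangians}\label{sec:yangians}

\subsection{The Yangian}
Let $(\,,)$ be the Killing form of $\g=\n_-\oplus\h\oplus\n$ and $\Omega$ the Casimir tensor. Let $G\supset H$ be the simply connected group and its maximal torus. Choose root vectors with $(x^+_\alpha,x^-_\alpha)=1$, and put $\xi_i=[x_i^+,x_i^-]$ and $d_i=(\alpha_i,\alpha_i)/2$.

Let $\Y$ be the Yangian at $\hbar=1$, with generators $x,J(x)$ for $x\in\g$, counit $\varepsilon$, and coproduct $\Delta J(x)=J(x)\otimes1+1\otimes J(x)+\frac12[x\otimes1,\Omega]$. The shift $\tau_a$ sends $J(x)$ to $J(x)+ax$, and $V(a)$ is the pullback of a module $V$ by $\tau_a$. We also use the currents
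\begin{gather*}
x_i^\pm(u)=\sum_{r\ge0}x^\pm_{i,r}u^{-r-1},\\
\xi_i(u)=1+\sum_{r\ge0}\xi_{i,r}u^{-r-1}=\exp\sum_{r\ge0}t_{i,r}u^{-r-1}.
\end{gather*}
For a polynomial $f=\sum f_ru^r$ write $x_i^\pm[f]=\sum f_rx^\pm_{i,r}$. For a tuple $f=(f_i)$ write $x^+[f]=\sum_ix_i^+[f_i]$. Tuples are multiplied componentwise. For $f\in\C((u^{-1}))$, let $f_+$ be its polynomial part and $f_-=f-f_+$.

We use the following known facts, see \cite{Dr85,GRW19,GTW21}.

\smallskip
\textbf{(Y1)} Put $\nu(h)=\frac14\sum_{\alpha>0}\alpha(h)(x_\alpha^+x_\alpha^-+x_\alpha^-x_\alpha^+)$. Then $t_{i,1}=J(\xi_i)-\nu(\xi_i)$, $[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\xi_{i,r+s}$, and
\begin{equation}\label{equ:t}
\begin{aligned}
{}[t_{j,1},x_i^\pm[f]]&=\pm(\alpha_i,\alpha_j)\,x_i^\pm[uf],\\
[t_{j,2},x_i^+[f]]&=(\alpha_i,\alpha_j)\,x_i^+\big[(u^2+\tfrac1{12}(\alpha_i,\alpha_j)^2)f\big].
\end{aligned}
\end{equation}
With $\Y_\beta$ denoting weight spaces, we have \cite{Kn95,HZ24}
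\begin{equation}\label{equ:coprod}
\Delta x_i^+(u)\equiv x_i^+(u)\otimes1+\xi_i(u)\otimes x_i^+(u)\mod\sum_{\beta>0}\Y_{-\beta}\otimes\Y_{\beta+\alpha_i}.
\end{equation}

\textbf{(Y2)} For the loop filtration, $\gr\Y=U(\g[z])$. If $y$ has symbol $xz^r$, then $\Delta y-\Delta^{\rm op}y$ has symbol $[x\otimes1,\Omega]\sum_{a+b=r-1}z^a\otimes z^b$ in degree $r-1$.

\smallskip
\textbf{(Y3)} The universal R-matrix $\R(s)=1+\sum_{d\ge1}\R_ds^{-d}$ conjugates $(\tau_s\otimes\id)\Delta$ to $(\tau_s\otimes\id)\Delta^{\rm op}$. It satisfies $(\Delta\otimes\id)\R=\R_{13}\R_{23}$ and $(\id\otimes\Delta)\R=\R_{13}\R_{12}$. The element $\R_d$ has loop degree $d-1$ and symbol $\Omega\,(1\otimes z-z\otimes1)^{d-1}$. We write $\R_{V(s)}$ when the first factor acts on $V$, and set $\R_{M\otimes M'}=\R_M\R_{M'}$.

\smallskip
\textbf{(Y4)} Let $F_d$ be the span of the PBW monomials in $x^\pm_{\alpha,r},\xi_{i,r}$ of degree at most $d$, these generators having degree $r+1$. Then $\gr^F\Y$ is the ring of functions on $G_1=\ker(G[[u^{-1}]]\to G)$ \cite[Theorem 3.9]{KWWY14}. The coefficient of $s^{-d}$ in $\R_{V(s)}$ has entries in $F_d$, and the symbols form the matrix of $g(s)$ on $V$. (This follows from (Y3), since $y\in F_d$ exactly when $(\id-\varepsilon)^{\otimes k}\Delta^{(k)}y$ has loop degree at most $d-k$ for all $k\geq1$.) By the Yang--Baxter equation, the left-trivialized Poisson bivector at $g\in G_1$ is, up to sign,
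\begin{equation}\label{equ:poisson}
\pi_g=(\Ad_{g(u)^{-1}}\otimes\Ad_{g(v)^{-1}}-1)\frac{\Omega}{u-v}.
\end{equation}

\textbf{(Y5)} Let $V_1,\dots,V_k$ be finite-dimensional simple modules, and let $a_1,\dots,a_k$ lie in an extension of $\C$ and have transcendental differences. The isomorphism class of $\bigotimes_jV_j(a_j)$ does not depend on the order of the factors. On it, $x_i^+(u)$ is rational with poles in $\bigcup_j(a_j+\C)$. It is absolutely simple if the $a_j$ are algebraically independent. See also \cite{GW23}.

\smallskip
For $\Phi\in(1+u^{-1}\C[[u^{-1}]])^I$, let $L(\Phi)$ be the simple module with highest vector $v$ and $\xi_i(u)v=\Phi_i(u)v$. It is finite-dimensional if each $\Phi_i$ has the form $Q(u+d_i)/Q(u)$ for a polynomial $Q$. Let $\varphi_\Phi(y)$ be the coefficient of $v$ in $yv$. Then $\varphi_{\Phi\Phi'}=(\varphi_\Phi\otimes\varphi_{\Phi'})\Delta$. Grade $\Y$ by the height of weights. We have
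\begin{equation}\label{equ:phi}
\varphi_\Phi(yy')=\begin{cases}0&\text{if $y$ has negative or $y'$ has positive height},\\ \varphi_\Phi(y)\varphi_\Phi(y')&\text{if $y'$ has height zero}.\end{cases}
\end{equation}
Inequalities of characters are always meant coefficientwise.

\begin{lem}\label{lem:upper}
Suppose that each $\Phi_i$ is rational, with denominator of degree at most $\mu_i$. For $\alpha=\sum k_i\alpha_i$ put $\mu(\alpha)=\sum k_i\mu_i$. Then
\[\ch L(\Phi)\le\prod_{\alpha>0}(1-e^{-\alpha})^{-\mu(\alpha)}.\]
\end{lem}
\begin{proof}
If $f$ and $f\Phi_i$ are polynomials, then $x^+_{i,r}x_i^-[f]v=\Res(u^rf\Phi_i)v=0$ for all $r$, so $x_i^-[f]v=0$. Filter $L(\Phi)$ by applying the loop filtration of the negative part of $\Y$ to $v$. The associated graded is a cyclic $U(\n_-[z])$-module whose generator is killed by $x_i^-z^k$ for $k\ge\mu_i$. It is therefore killed by $x_\alpha^-z^k$ for $k\ge\mu(\alpha)$, and the PBW theorem gives the bound.
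\end{proof}

\subsection{Twisted Yangians}
Let $\theta$ be as in \eqref{equ:theta}, with eigenspace decomposition $\g=\kk\oplus\p$. Recall that $[\p,\p]=\kk$, that $\kk$ acts faithfully on $\p$, and that $\p^\kk=0$. The subalgebra $\tf=\h\cap\kk$ does not depend on $\eta$, and the height of a weight depends only on its restriction to $\tf$. Let $\g[z]^\theta=\kk[z^2]\oplus z\p[z^2]$.

Let $C_\kk$ be the Casimir element of $\kk$ for $(\,,)$. The twisted Yangian $\B=\B_\theta\subset\Y$ is generated by $\kk$ and
\[b(y)=J(y)-\tfrac14[y,C_\kk]-\tfrac18y,\qquad y\in\p.\]
One has $\Delta b(y)-b(y)\otimes1-1\otimes b(y)\in\kk\otimes\p$, so $\Delta\B\subset\B\otimes\Y$. By \cite[Theorem A]{Lu26}, $\gr\B=U(\g[z]^\theta)$, and all right coideal subalgebras with this property are isomorphic. Put $\B_+=\B\cap\ker\varepsilon$.

Call a tuple $f$ \emph{symmetric} if $f_i(u)=f_{\bar i}(-u)$ for all $i$.

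\begin{lem}\label{lem:ideal}
There are constants $c_i$ such that, with $\Xi_{\theta,i}=(u+c_i)^{\eta_i}$, the left ideal $\mathcal N=\Y\B_+$ contains $x^+[\Xi_\theta f]$ for every symmetric $f\in\C[u]^I$.
\end{lem}
\begin{proof}
Write $\equiv$ for congruence modulo $\Y\kk$. The element $C_\kk$ acts on $\p$ by $\frac12$, so $b(y)\equiv J(y)$. Hence $\mathcal N$ contains $\kk$ and $J(\p)$. It is also closed under commutators.

A symmetrized quadratic element of $U(\g)$ on which $\theta=-1$ is a sum of terms $xy+yx\equiv[x,y]$ with $x\in\kk$, $y\in\p$. It is thus congruent to a unique element of $\p$, of the same $\tf$-weight. This reduction commutes with the Chevalley involution $\omega:x_i^\pm\mapsto-x_i^\mp$, which fixes each $\nu(h)$.

For $h\in\h\cap\p$, the reduction of $\nu(h)$ lies in $\h$ and is fixed by $\omega$, so it is zero. Therefore $t_{i,1}-t_{\bar i,1}\in\mathcal N$. If $\bar i\neq i$, repeated commutators of this element with $x_i^++x_{\bar i}^+\in\kk$ give
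\begin{equation}\label{equ:complex}
x^+_{i,r}+(-1)^rx^+_{\bar i,r}\in\mathcal N\qquad(r\geq0).
\end{equation}
This proves the lemma at such nodes.

If $\eta_i=1$, put $w^\pm=J(x_i^\pm)-x^\pm_{i,1}=\pm[\nu(\xi_i),x_i^\pm]/2d_i$, and define $c_i$ by $w^+\equiv c_ix_i^+$. Since $\omega(w^+)=w^-$, we get $w^-\equiv-c_ix_i^-$. Hence $x_i^\pm[u\pm c_i]\in\mathcal N$. So $x_i^+[\Xi_{\theta,i}]\in\mathcal N$ at every fixed node $i$.

Say that a node $j$ is good if $\xi_{j,2}+\xi_{\bar j,2}\in\mathcal N$. We have $t_{j,2}=\xi_{j,2}-t_{j,0}t_{j,1}-t_{j,0}^3/6$, and both $t_{j,0}+t_{\bar j,0}$ and $t_{j,1}-t_{\bar j,1}$ lie in $\mathcal N$. Thus $t_{j,2}+t_{\bar j,2}\in\mathcal N$ for good $j$. By \eqref{equ:t}, if a fixed node $i$ is good or has a good neighbour, then
\begin{equation}\label{equ:fixed}
x_i^+[\Xi_{\theta,i}u^{2k}]\in\mathcal N\qquad(k\ge0).
\end{equation}

It remains to see that every node is good. If $\bar j\ne j$, commute \eqref{equ:complex} for $r=2$ with $x_j^-+x_{\bar j}^-$. If $\eta_j=1$, use $[x_j^+[u+c_j],x_j^-[u-c_j]]=\xi_{j,2}-c_j^2\xi_{j,0}$. Since $\theta\neq\id$, a node of one of these two kinds exists. Any other node $j$ with a good neighbour has $x^+_{j,2}\in\mathcal N$ by \eqref{equ:fixed}, and commuting with $x_j^-\in\kk$ shows that $j$ is good. We conclude by connectedness of the diagram.
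\end{proof}

\begin{lem}\label{lem:prim}
If $y\in\Y$ and $\Delta y-y\otimes1\in\B\otimes\Y$, then $y\in\B+\p$.
\end{lem}
\begin{proof}
We may assume that $\varepsilon(y)=0$ and that the loop degree $r$ of $y$ is minimal in $y+\B$. Put $\mathfrak l=\g[z]^\theta$. An element of $U(\g[z])$ whose reduced coproduct lies in $U(\mathfrak l)\otimes U(\g[z])$ belongs to $U(\mathfrak l)+\g[z]$ \cite[Lemma 2.1]{Lu26}. So we may take the symbol of $y$ to be $xz^r$ with $\theta x=-(-1)^rx$. This settles the case $r=0$.

Suppose $r\ge1$, so that $x\ne0$. The element $\Delta y-y\otimes1-1\otimes y$ lies in $\B_+\otimes\Y$ and has degree at most $r-1$. Antisymmetrizing its symbol and using (Y2), we get
\[[x\otimes1,\Omega]\sum_{a+b=r-1}z^a\otimes z^b\in\mathfrak l\otimes\g[z]+\g[z]\otimes\mathfrak l.\]
Its component in $\p\otimes\g z^{r-1}$ must then vanish. For odd $r$ this says that $x\in\kk$ commutes with $\p$. For even $r$ it says that $x\in\p$ commutes with $\kk$. Both are impossible.
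\end{proof}

\subsection{Highest weight modules}\label{subsec:hw}
A \emph{$\theta$-weight} is a tuple $\Lambda$ with $\Lambda_i\in u^{\eta_i}(1+u^{-1}\C[[u^{-1}]])$. Put $\Phi=\Lambda/\Xi_\theta$ and
\[L_\theta(\Lambda)=\B/\{b\mid\varphi_\Phi(\B b)=0\}.\]
This is the simple quotient of $\B v\subset L(\Phi)$. Let $\B_\beta$ denote the $\tf$-weight spaces of $\B$. The coefficient of $e^{-\beta}$ in $\ch L_\theta(\Lambda)$ is the rank of the pairing
\begin{equation}\label{equ:pairing}
\B_\beta\times\B_{-\beta}\to\C,\qquad(b,b')\mapsto\varphi_\Phi(bb').
\end{equation}
For rational $\Lambda$ it is finite, by Lemma \ref{lem:upper}.

\section{Boundary vectors and their equations}\label{sec:boundary}

\subsection{Generators from the K-matrix}
Let $\Theta$ be the algebra automorphism of $\Y$ with $\Theta(x)=\theta x$ and $\Theta(J(x))=-J(\theta x)$. Let $\Theta_0$ be the one defined by $\eta=0$. By \cite[Theorem 1.1]{Re26}, there is $\mathcal K(s)\in1+s^{-1}\Y[[s^{-1}]]$ such that
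\[\mathcal K(s)\tau_s(b)=\tau_s(\Theta b)\mathcal K(s)\qquad\text{for all }b\in\tau_{1/8}(\B).\]

Fix a nontrivial finite-dimensional simple $\Y$-module $V$, and put
\[U=(\Theta_0^*V)(\tfrac18),\qquad U'=V(\tfrac18)^*,\qquad W_s=U(-s)\otimes U'(s).\]
These modules do not depend on $\eta$. Let $W$ be the underlying vector space of $W_s$, which we identify with $\operatorname{End}V$. Choose $h\in H$ with $\alpha_i(h)=(-1)^{\eta_i}$. The operator $h^{-1}\mathcal K(s)$ on $V$ is a $\B$-linear map $V(\frac18+s)\to U(-s)$. As $\B$ is a right coideal, it defines a vector
\[\kappa(s)=\kappa_0+O(s^{-1})\in W_s[[s^{-1}]],\qquad\B_+\kappa(s)=0.\]
The constant term is the invertible operator $h^{-1}$, and $\g$ acts on $V$ faithfully with trace zero. Hence
\begin{equation}\label{equ:kappa0}
\begin{gathered}
(\theta x\otimes1+1\otimes x)\kappa_0=0\quad(x\in\g),\\
x\mapsto(1\otimes x)\kappa_0\text{ is injective},\qquad\kappa_0\notin(1\otimes\g)\kappa_0.
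\end{gathered}
\end{equation}

Define $X(s)=\sum_dX_ds^{-d}=\R_{W_s}(\kappa(s)\otimes1)\in W\otimes\Y[[s^{-1}]]$. For $\ell\in W^*$ put $X_\ell(s)=\sum_dX_{\ell,d}s^{-d}=(\ell\otimes\id)X(s)$. By (Y3) and the coideal property,
\begin{equation}\label{equ:X}
\begin{aligned}
\Delta^{\rm op}(b)X(s)&=X(s)(1\otimes b)\qquad(b\in\B),\\
(\id\otimes\Delta)X(s)&=(\R_{W_s})_{13}X(s)_{12}.
\end{aligned}
\end{equation}

\begin{prop}\label{prop:gen}
\begin{enumerate}
\item We have $X_{\ell,d}\in\B\cap F_d$.
\item There are $\tf$-weight vectors $b_k=X_{\ell_k,e_k}$ whose loop symbols form a basis of $\g[z]^\theta$, up to additive constants. Give $b_k$ degree $e_k$. For any ordering, the ordered monomials of degree at most $d$ form a basis of $\B\cap F_d$.
\item For $b\in\B\cap F_d$, the commutator $[b,X_\ell(s)]$ is a $\C[s]$-linear combination of products $b'X_{\ell'}(s)$ with $b'\in\B\cap F_{d-1}$.
\end{enumerate}
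\end{prop}
\begin{proof}
(1) Membership in $F_d$ follows from (Y4). We show $X_d\in W\otimes\B$ by induction, starting from $X_0=\kappa_0\otimes1$. By the second identity in \eqref{equ:X} and Lemma \ref{lem:prim},
\[X_d\equiv\sum_aw_a\otimes y_a\mod W\otimes\B,\]
where the $y_a$ form a basis of $\p$. For $y\in\p$, the element $b(y)$ acts on $W_s$ by $sy^\sharp$ plus a constant, where $y^\sharp=1\otimes y-y\otimes1$. The coefficient of $s^{1-d}$ in the first identity therefore gives $y^\sharp w_a=0$. Since $[\p,\p]=\kk$, each $w_a$ is $\kk$-invariant. The first identity also shows that $\sum w_a\otimes y_a$ is $\kk$-invariant. It thus lies in $W\otimes\p^\kk=0$.

(2) Let $x_a,x^a$ be dual bases of $\g$. By (Y3) and \eqref{equ:kappa0}, $X_d$ has loop degree at most $d-1$, with symbol
\[\sum_a\big(1\otimes(x_a-(-1)^d\theta x_a)\big)\kappa_0\otimes x^az^{d-1},\]
up to a constant if $d=1$. The entries of this tensor span the degree $d-1$ part of $\g[z]^\theta$. So we can choose the $b_k$, and their ordered monomials form a basis of $\B$. By (Y4), the $F$-symbol of $X_{\ell,d}$ is the coefficient of $s^{-d}$ in the function
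\begin{equation}\label{equ:symbol}
g\mapsto\ell\big((g(-s)\otimes g(s))\kappa_0\big)
\end{equation}
on $G_1$. The $F$-symbols of the $b_k$ have independent differentials at $1$, so they are algebraically independent. This proves (2).

(3) By (2) and the second identity in \eqref{equ:X}, $\Delta b-b\otimes1\in(\B\cap F_{d-1})\otimes\Y$. Now apply the first identity.
\end{proof}

From now on we order the $b_k$ by placing those of negative height first and those of positive height last. Those of height zero have weight zero.

\subsection{Balanced vectors}
In this subsection $\Lambda$ is rational, with coefficients in $\Bbbk=\C$ or $\C(t)$. Let $s_1,\dots,s_n$ be indeterminates and $\F$ the fraction field of $\Bbbk[[s_1^{-1},\dots,s_n^{-1}]]$. Consider the module $\mathbf W=W_{s_1}\otimes\dots\otimes W_{s_n}$ over $\F$.

By (Y5), the operator $x_i^+[f]$ on $\mathbf W$ depends only on $f$ modulo a fixed polynomial with roots in $\bigcup_j(\pm s_j+\C)$. It is therefore defined for every $f\in\Bbbk(u)$.

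\begin{definition}
A vector of $\mathbf W$ is \emph{$\Lambda$-balanced} if it is killed by $\tf$ and by $x^+[\Lambda f]$ for all symmetric $f\in\C[u]^I$.
\end{definition}

This notion depends on the inner class but not on $\theta$. Its equations are defined over $\Bbbk(s_1,\dots,s_n)$.

\begin{lem}\label{lem:unique}
The $\Lambda$-balanced vectors form a space of dimension at most one.
\end{lem}
\begin{proof}
By (Y5), $\mathbf W\simeq\mathbf U\otimes\mathbf U'$, where $\mathbf U=\bigotimes_jU(-s_j)$ is simple and $\mathbf U'=\bigotimes_jU'(s_j)$. Let $\psi\ne0$ be balanced. Decompose it according to the height in the factor $\mathbf U$, and let $\psi_0$ be the top nonzero component. By \eqref{equ:coprod}, $(x^+[\Lambda f]\otimes1)\psi_0=0$ for all symmetric $f\in\F[u]^I$.

On $\mathbf U$, the operator $x^+[\Lambda f]$ depends only on $f$ modulo a polynomial $q$ with roots in $\bigcup_j(-s_j+\C)$. Now $q(u)$ is coprime to $q(-u)$ and to the numerators and denominators of $\Lambda$. By the Chinese remainder theorem, $\Lambda f$ takes every value modulo $q$ as $f$ runs over symmetric tuples. Hence all $x^+_{i,r}\otimes1$ kill $\psi_0$, and its first factor lies in the highest weight line of $\mathbf U$.

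The highest weight of $\mathbf U$ and the lowest weight of $\mathbf U'$ are opposite on $\tf$. So the second factor lies in the lowest weight line of $\mathbf U'$. Projection to the product of these two lines is therefore injective on balanced vectors.
\end{proof}

\begin{lem}\label{lem:T}
Let $M$ be $\mathbf W$ or $V(s)$, and put $T_\Phi=(\id\otimes\varphi_\Phi)\R_M$. For every polynomial $f$,
\begin{equation}\label{equ:T1}
T_\Phi\,x_i^+[f]=x_i^+[(\Phi_if)_+]\,T_\Phi+(\id\otimes\varphi_\Phi)\big((1\otimes x_i^+[f])\R_M\big).
\end{equation}
If $\Phi$ is rational, then
\begin{equation}\label{equ:T2}
T_\Phi\,x_i^+[f]=x_i^+[\Phi_if]\,T_\Phi.
\end{equation}
\end{lem}
\begin{proof}
Apply $\id\otimes\varphi_\Phi$ to $\R_M\Delta(x_i^+[f])=\Delta^{\rm op}(x_i^+[f])\R_M$. By \eqref{equ:coprod} and \eqref{equ:phi}, this gives \eqref{equ:T1}. If $\Phi_if$ is a polynomial, then $\varphi_\Phi(x_i^+[f]x^-_{i,r})=\Res(u^rf\Phi_i)=0$ for all $r$. Hence $\varphi_\Phi(x_i^+[f]\Y)=0$, and \eqref{equ:T2} holds for this $f$. The denominator of $\Phi_i$ does not vanish at the poles of $x_i^+(u)$ on $M$, so the general case follows by $\F$-linearity.
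\end{proof}

Let $\ell_0\in W^*$ be the diagonal matrix entry at the highest vector of $V$. It has $\tf$-weight zero, and $\ell_0(\kappa_0)\ne0$ for every $\theta$. For a given $\Phi$ put
\[Z_\ell(s)=X_\ell(s)/\varphi_\Phi(X_{\ell_0}(s)).\]

\begin{prop}\label{prop:balanced}
Let $\Lambda=\Xi_\theta\Phi$ be a rational $\theta$-weight. There is a unique $\Lambda$-balanced vector $\psi_\Lambda\in\mathbf W$ with $\ell_0^{\otimes n}(\psi_\Lambda)=1$. It is rational in the $s_j$, and
\begin{equation}\label{equ:moments}
(\ell_1\otimes\dots\otimes\ell_n)(\psi_\Lambda)=\varphi_\Phi\big(Z_{\ell_1}(s_1)\cdots Z_{\ell_n}(s_n)\big).
\end{equation}
\end{prop}
\begin{proof}
The vector $\boldsymbol\kappa=\kappa(s_1)\otimes\dots\otimes\kappa(s_n)$ is killed by $\B_+$, by the coideal property. So it is $\Xi_\theta$-balanced, by Lemma \ref{lem:ideal}. By \eqref{equ:T2}, $T_\Phi\boldsymbol\kappa$ is $\Lambda$-balanced. Its components are $\varphi_\Phi(X_{\ell_1}(s_1)\cdots X_{\ell_n}(s_n))$. By \eqref{equ:phi}, the one with all $\ell_j=\ell_0$ equals $\prod_j\varphi_\Phi(X_{\ell_0}(s_j))\neq0$. Dividing by it gives $\psi_\Lambda$. Uniqueness and rationality follow from Lemma \ref{lem:unique}.
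\end{proof}

\section{Main results}\label{sec:main}

Fix $\theta,\theta'$, a rational $\theta$-weight $\Lambda$, and nodes and signs as in \eqref{equ:Gamma}. Then $\Lambda\Gamma_\gamma$ is a $\theta'$-weight. Its pairing \eqref{equ:pairing} is polynomial in $\gamma$, and has bounded rank by Lemma \ref{lem:upper}. Each coefficient of $\ch L_{\theta'}(\Lambda\Gamma_\gamma)$ therefore attains its maximum on a dense Zariski open subset of $\C^m$. We call $\gamma$ \emph{very general} if it lies in all these countably many subsets.

\begin{thm}\label{thm:lower}
For very general $\gamma$, we have $\ch L_{\theta'}(\Lambda\Gamma_\gamma)\ge P_{\theta'}\cdot\ch L_\theta(\Lambda)$.
\end{thm}

The proof is postponed to Section \ref{sec:bound}. Used twice, this inequality implies its own converse.

\begin{thm}\label{thm:main}
For very general $\gamma$, we have $\ch L_{\theta'}(\Lambda\Gamma_\gamma)=P_{\theta'}\cdot\ch L_\theta(\Lambda)$.
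\end{thm}
\begin{proof}
Fix a very general $\gamma$. Apply Theorem \ref{thm:lower} a second time, from $\theta'$ to $\theta$, with the same nodes and opposite signs. For very general $\gamma'$ and $\Phi'=\Gamma_\gamma/\Gamma_{\gamma'}$, we get
\begin{equation}\label{equ:chain}
\ch L_\theta(\Lambda\Phi')\ge P_\theta\cdot\ch L_{\theta'}(\Lambda\Gamma_\gamma)\ge P_\theta P_{\theta'}\cdot\ch L_\theta(\Lambda).
\end{equation}

If $\bar\alpha=\alpha$, then $\theta'=(-1)^{n_\alpha}\theta$ on $\g_\alpha$, so the exponents $m_\alpha$ for $\theta$ and $\theta'$ add up to $n_\alpha$. Otherwise they add up to $n_\alpha+n_{\bar\alpha}$. Hence $P_\theta P_{\theta'}=\prod_{\alpha>0}(1-e^{-\alpha})^{-n_\alpha}$ as a character of $\tf$.

On the other hand, $L_\theta(\Lambda\Phi')$ is a subquotient of the $\B_\theta$-module $L_\theta(\Lambda)\otimes L(\Phi')$. The denominator of $\Phi'_i$ has degree at most $\#\{j\mid i_j=i\}$. So Lemma \ref{lem:upper} gives
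\[\ch L_\theta(\Lambda\Phi')\le P_\theta P_{\theta'}\cdot\ch L_\theta(\Lambda).\]
Both inequalities in \eqref{equ:chain} are therefore equalities, and we cancel $P_\theta$.
\end{proof}

The trivial module is $L_\theta(\Xi_\theta)$. This gives closed formulas in all types.

\begin{cor}\label{cor:product}
For very general $\gamma$, we have $\ch L_{\theta'}(\Xi_\theta\Gamma_\gamma)=P_{\theta'}$.
\end{cor}

\begin{rem}
To reach the quasi-split involution, it suffices to take one factor $u-\gamma_i$ at each fixed node with $\eta_i=0$. For example, the pairs $(\mathfrak{sl}_4,\mathfrak{sp}_4)$ and $(\mathfrak{sl}_4,\mathfrak{so}_4)$ differ only at the middle node, and $P_{\theta'}=(1-e^{-\alpha_1-\alpha_2})^{-1}$. This is the character of a Verma module for one simple factor of $\mathfrak{so}_4$.
\end{rem}

\section{Finite-dimensional representations}\label{sec:rep}

\subsection{Rationality of the highest weight}

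\begin{thm}\label{thm:rational}
Every finite-dimensional simple $\B_\theta$-module is isomorphic to $L_\theta(\Lambda)$ for a rational $\theta$-weight $\Lambda$.
\end{thm}

We need three lemmas.

\begin{lem}\label{lem:hw}
Every finite-dimensional simple $\B_\theta$-module is isomorphic to $L_\theta(\Lambda)$ for some $\theta$-weight $\Lambda$.
\end{lem}
\begin{proof}
Let $\B_{>0}$ be the part of $\B$ of positive height. The algebra $A=\B_0/(\B_0\cap\B\B_{>0})$ is spanned by the ordered monomials in the $b_k$ of weight zero, and each $\varphi_\Phi$ is a character of $A$. The value $\varphi_\Phi(b_k)$ is a linear form in the coefficients of $u^{-e_k}$ in $\Phi$, plus a polynomial in earlier coefficients. These linear forms are independent, by Proposition \ref{prop:gen}(2). So the values $\varphi_\Phi(b_k)$ can be prescribed arbitrarily. It follows that $A$ is a polynomial ring and that all its characters have the form $\varphi_\Phi$.

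In a finite-dimensional simple module, the vectors killed by $\B_{>0}$ form a nonzero $A$-module. An eigenvector in it with character $\varphi_\Phi$ identifies the module with $L_\theta(\Xi_\theta\Phi)$.
\end{proof}

\begin{lem}\label{lem:even}
If $E\in(1+u^{-1}\C[[u^{-1}]])^I$ is symmetric, then $L_\theta(E\Lambda)=L_\theta(\Lambda)$.
\end{lem}
\begin{proof}
By the coideal property it is enough to show that $\varphi_E=\varepsilon$ on $\B$. Truncating $E$, we may assume it rational. By \eqref{equ:T2}, $T_E\kappa$ is $\Xi_\theta E$-balanced. So is $\kappa$, because $Ef$ acts like a symmetric polynomial tuple whenever $f$ is symmetric. Lemma \ref{lem:unique} gives $T_E\kappa=c(s)\kappa$, that is, $\varphi_E(X_\ell(s))=c(s)\varepsilon(X_\ell(s))$ for all $\ell$.

Both functionals are multiplicative on ordered monomials, so it suffices to prove $c=1$. Suppose $c=1+c_ds^{-d}+\cdots$ with $c_d\ne0$. By \eqref{equ:kappa0} there is $\ell$ with $\ell(\kappa_0)=1$ and $\ell((1\otimes\g)\kappa_0)=0$. The $F$-symbol of $X_{\ell,d}$ has zero differential at $1$. Hence $X_{\ell,d}$ is a combination of ordered monomials in the $b_k$ with $e_k<d$, on which $\varphi_E$ and $\varepsilon$ agree. But their values on $X_{\ell,d}$ differ by $c_d$, a contradiction.
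\end{proof}

On $W_s$ the poles of $x_i^+(u)$ lie in $\pm s+\C$. So $x_i^+[f]$ extends by $s^{-1}$-adic continuity to $f\in\C((u^{-1}))$, and \eqref{equ:T2} then holds for all $\Phi$. We have
\begin{equation}\label{equ:asymp}
x_i^+[f]=f(-s)\,x_i^+\otimes1+f(s)\,1\otimes x_i^++O(s^{\deg f-1}).
\end{equation}
For polynomials this follows from (Y2). It extends to negative powers of $u$, since $u/s$ is invertible over $\C[[s^{-1}]]$ modulo a monic polynomial in $u/s$ with roots in $\pm1+\C s^{-1}$.

\begin{lem}\label{lem:nondeg}
For $f\in\C((u^{-1}))^I$, we have $x^+[\Xi_\theta f]\kappa=0$ if and only if $f$ is symmetric.
\end{lem}
\begin{proof}
A symmetric $f$ acts like a symmetric polynomial tuple over $\C((s^{-1}))$, so one direction is Lemma \ref{lem:ideal}. Conversely, we may assume $f\neq0$ and $f_i(u)=-f_{\bar i}(-u)$. The leading term $xu^r$ of $\sum_ix_i^+\Xi_{\theta,i}f_i$ then satisfies $\theta x=-(-1)^rx$. By \eqref{equ:asymp} and \eqref{equ:kappa0}, $x^+[\Xi_\theta f]\kappa$ has leading term $2s^r(1\otimes x)\kappa_0\ne0$.
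\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
By Lemma \ref{lem:hw} the module is $L_\theta(\Lambda)$, with $\Lambda=\Xi_\theta\Phi$. Fix $i$. Infinitely many $b_k$ have weight $\alpha_i|_\tf$. By the triangular decomposition of $\Y$, each of them satisfies $\varphi_\Phi(b_ky)=\varphi_\Phi(x^+[f_k]y)$ for all $y\in\Y$. Here $f_k$ is a polynomial tuple supported on $\{i,\bar i\}$, with leading term given by the loop symbol of $b_k$. These tuples are linearly independent, and the module is finite-dimensional. So some nonzero combination $f$ of them has $\varphi_\Phi(x^+[f]\B)=0$.

Apply \eqref{equ:T1} to $\kappa$. By Proposition \ref{prop:gen}(1), the last term vanishes for this $f$. Put $q=(\Phi f)_+\ne0$. Comparing with \eqref{equ:T2} gives $x^+[f-q/\Phi]\kappa=0$. By Lemma \ref{lem:nondeg}, $f/\Xi_\theta-q/\Lambda$ is symmetric. With $\Psi_i=\Lambda_i(u)/\Lambda_{\bar i}(-u)$, this implies
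\[\frac{q_i(u)-q_{\bar i}(-u)\Psi_i(u)}{\Lambda_i(u)}\in\C(u).\]

Suppose $\Psi_i$ is not rational. Then the numerator is nonzero, and $\Lambda_i\in\C(u,\Psi_i)$. By Lemma \ref{lem:even} the same argument applies to $E\Lambda$ for every symmetric $E$, and $\Psi_i$ does not change. So all the series $E_i$ lie in $\C(u,\Psi_i)$. This is impossible, as they generate a field of infinite transcendence degree.

Hence $\rho_i=\Phi_i(u)/\Phi_{\bar i}(-u)$ is rational for all $i$. Put $\Phi'_i=(1+\rho_i)/2$. Then $\Phi'_i(u)/\Phi'_{\bar i}(-u)=\rho_i$, so $\Phi/\Phi'$ is symmetric. By Lemma \ref{lem:even}, $L_\theta(\Lambda)=L_\theta(\Xi_\theta\Phi')$.
\end{proof}

\subsection{Reduction to one involution}
Let $\Lambda$ be a rational $\theta$-weight, and let $\theta'$ be any involution \eqref{equ:theta}, for instance the quasi-split one. Factor
\[\Lambda_i/\Xi_{\theta',i}=\prod_{j:\,i_j=i}(u-z_j)^{-\sigma_j},\qquad\sigma_j=\pm1.\]
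This defines nodes and signs as in \eqref{equ:Gamma}, and hence $P_{\theta'}$. For $N\in\mathbb Z_{\ge0}^m$ put
\[\Phi^N_i=\prod_{j:\,i_j=i}\Big(\frac{u-z_j+\sigma_jN_jd_i}{u-z_j}\Big)^{\sigma_j},\qquad L^N=L_{\theta'}(\Xi_{\theta'}\Phi^N).\]

\begin{thm}\label{thm:fd}
The $\Y$-module $L(\Phi^N)$ is finite-dimensional, $L^N$ is a composition factor of its restriction to $\B_{\theta'}$, and
\[P_{\theta'}\cdot\ch L_\theta(\Lambda)=\max_N\ \ch L^N.\]
Each coefficient attains its maximum for all $N$ outside a proper Zariski closed subset.
\end{thm}
\begin{proof}
Each factor of $\Phi^N_i$ has the form $(u-a+N_jd_i)/(u-a)$, which equals $Q(u+d_i)/Q(u)$ for $Q=\prod_{0\le k<N_j}(u-a+kd_i)$. So $L(\Phi^N)$ is finite-dimensional. Moreover, $\Xi_{\theta'}\Phi^N=\Lambda\Gamma_\gamma$ with $\gamma_j=z_j-\sigma_jN_jd_{i_j}$. These points are Zariski dense in $\C^m$, and the result follows from Theorem \ref{thm:main}.
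\end{proof}

\section{Proof of the lower bound}\label{sec:bound}

It remains to prove Theorem \ref{thm:lower}. Choose $\lambda\in(\C^*)^m$ with $\lambda_j\ne\pm\lambda_k$ for $j\ne k$. By semicontinuity it suffices to prove the bound over $\C(t)$ for $\gamma=t\lambda$. Put
\[\Phi_t=\Lambda\Gamma_{t\lambda}/\Xi_{\theta'},\qquad\varphi_t=\varphi_{\Phi_t},\qquad\varphi=\varphi_{\Lambda/\Xi_\theta}.\]
The series $Z_\ell(s)$ for $(\theta',\Phi_t)$ are denoted $Z'_\ell(s)$. In this section the $b_k$ are the generators of $\B_{\theta'}$.

\subsection{The limit at fixed spectral parameters}
Fix a basis of $W^*$ which consists of $\h$-weight vectors and contains $\ell_0$. A \emph{word} is a product $\mathbf z=Z_{\ell_1}(s_1)\cdots Z_{\ell_n}(s_n)$, with basis vectors $\ell_j$ and distinct indeterminates $s_j$. Let $\mathbf z'$ be the same product of the series $Z'_\ell$. It has the same $\tf$-weight.

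\begin{lem}\label{lem:near}
The value $\varphi_t(\mathbf z')$ is rational in $t$ and the $s_j$, and is regular at $t=\infty$. There are constants $\chi_\ell\in\C^*$, independent of the word, such that its value at $t=\infty$ is $\chi_{\ell_1}\cdots\chi_{\ell_n}\varphi(\mathbf z)$.
\end{lem}
\begin{proof}
By Proposition \ref{prop:balanced}, the values $\varphi_t(\mathbf z')$ are the components of the rational vector $\psi_t=\psi_{\Lambda\Gamma_{t\lambda}}$. Choose $r$ so that $t^r\psi_t$ has a nonzero value $\psi$ at $t=\infty$.

As $t\to\infty$, the function $t^{\eta_i-\eta_i'}\Gamma_{t\lambda,i}(u)$ tends to a nonzero constant. Write this constant as $\alpha_i(h)$ with $h\in H$. The exponent $\eta_i-\eta'_i$ is the same at $i$ and $\bar i$, so we can pass to the limit in the equations for each orbit of nodes. We find that $h^{-1}\psi$ is $\Lambda$-balanced.

By Lemma \ref{lem:unique}, $\psi$ is a nonzero multiple of $h\psi_\Lambda$. In particular $\ell_0^{\otimes n}(\psi)\ne0$, so $r=0$. The lemma follows from \eqref{equ:moments}, with $\chi_\ell$ the ratio of the eigenvalues of $h$ at the components $\ell$ and $\ell_0$.
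\end{proof}

\begin{lem}\label{lem:words}
Let $D$ be the coefficient of $e^{-\beta}$ in $\ch L_\theta(\Lambda)$. There are words $\mathbf y_1,\dots,\mathbf y_D$ of weight $\beta$ and $\mathbf z_1,\dots,\mathbf z_D$ of weight $-\beta$, in pairwise disjoint sets of indeterminates, such that $\det(\varphi(\mathbf y_p\mathbf z_q))\ne0$.
\end{lem}
\begin{proof}
By Proposition \ref{prop:gen}, the coefficients of words span $\B_\theta$. So the pairing \eqref{equ:pairing} has a nonzero $D\times D$ minor whose rows and columns are coefficients of words. Give these words disjoint sets of indeterminates. By multilinearity, the minor is a coefficient of $\det(\varphi(\mathbf y_p\mathbf z_q))$.
\end{proof}

\subsection{The classical limit}
Put $A_i(u)=u^{\eta_i-\eta'_i}\Gamma_{\lambda,i}(u)$. The coefficient of $u^{-d}$ in $\Phi_{t,i}$ is a polynomial in $t$ of degree at most $d$, and its $t^d$-coefficient is the coefficient of $u^{-d}$ in $A_i$. By the PBW theorem, $\varphi_t(y)$ therefore has degree at most $d$ for $y\in F_d$. The $t^d$-coefficients define a character of $\gr^F\Y$, that is, a point $g\in G_1$.

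This point is fixed under conjugation by $H$, so it lies in $H[[u^{-1}]]$. The part of top degree in $(s,t)$ of \eqref{equ:T2} on $V(s)$ gives $\alpha_i(g)=A_i$. Write $A_\alpha=\alpha(g)$. Let $c_{kl}$ be the value at $g$ of the Poisson bracket of the $F$-symbols of $b_k$ and $b_l$. It vanishes unless their weights are opposite.

\begin{lem}\label{lem:rank}
For $\beta$ of positive height, the block of $(c_{kl})$ in weights $(\beta,-\beta)$ has rank $\sum m_\alpha$, summed over the orbits $\{\alpha,\bar\alpha\}$ with $\alpha|_\tf=\beta$.
\end{lem}
\begin{proof}
Identify the cotangent space of $G_1$ at $g$ with $\g[u]$, by left translation and the residue pairing. By \eqref{equ:kappa0}, the derivative of \eqref{equ:symbol} in a direction $y(u)$ depends only on $y(s)-\theta'y(-s)$. So the differentials of the $b_k$ lie in $\g[u]^{\theta'}$. They differ from their values at $1$ by a unitriangular transformation, so they form a basis of it. We must therefore compute the rank of $\pi_g$ between $\n[u]^{\theta'}$ and $\n_-[u]^{\theta'}$.

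Contracting \eqref{equ:poisson} with $p\in\n[u]$ gives $p-\Ad_g^{-1}q$, where $q=(\Ad_gp)_+$. Thus $p\in\n[u]^{\theta'}$ lies in the kernel exactly when $\Ad_g^{-1}q$ is fixed by $y(u)\mapsto\theta'y(-u)$. Conversely, every polynomial $q$ with this property comes from the invariant polynomial $p=(\Ad_g^{-1}q)_+$. The map $p\mapsto q$ preserves degrees.

Everything decomposes over the orbits of positive roots, and each orbit contributes at most one basis vector of $\n[u]^{\theta'}$ in each degree. The rank on an orbit is therefore the number of these degrees which no such $q$ attains.

Suppose $\bar\alpha=\alpha$ and $\theta'=(-1)^e$ on $\g_\alpha$. The condition says that the function $q/A_\alpha$ has parity $e$. Up to an even or odd rational function, $A_\alpha$ equals $\prod_j(u-\sigma_j\lambda_j)^{k_j}$, where $k_j$ is the coefficient of $\alpha_{i_j}$ in $\alpha$. This polynomial has degree $n_\alpha$ and no two opposite roots. So $q$ is its product with an even or odd polynomial, and the degrees attained are all $k\ge n_\alpha$ with $k\equiv e\bmod2$. Exactly $m_\alpha$ degrees are missing.

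Suppose $\bar\alpha\ne\alpha$, and write $q=q_1x_\alpha^++q_2\theta'x_\alpha^+$. The condition is
\[q_1(u)/q_2(-u)=A_\alpha(u)/A_{\bar\alpha}(-u).\]
The powers of $u$ on the right cancel. In lowest terms, its numerator and denominator both have degree $(n_\alpha+n_{\bar\alpha})/2=m_\alpha$. Hence the missing degrees are $0,\dots,m_\alpha-1$.
\end{proof}

\subsection{Separation of the two limits}
Put $\delta=t^{-1/2}$. Let $\mathcal O$ be the ring of rational functions of $\delta$ and the spectral indeterminates which are regular at $\delta=0$. Define
\[a_k=\delta^{2e_k-1}\big(b_k-\varphi_t(b_k)\big),\]
and give $a_k$ degree $e_k$. Then $\delta^{2e_k}b_k=\delta a_k+\delta^{2e_k}\varphi_t(b_k)$. The last term lies in $\mathcal O$, and its value at $\delta=0$ is the value at $g$ of the symbol of $b_k$.

Since $[b_k,b_l]\in\B_{\theta'}\cap F_{e_k+e_l-1}$, Proposition \ref{prop:gen} gives
\begin{equation}\label{equ:comm}
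[a_k,a_l]=c_{kl}+\delta\,S_{kl},\qquad[a_k,Z'_\ell(s)]=\delta\sum_{\ell'}S_{k\ell\ell'}Z'_{\ell'}(s).
\end{equation}
Here $S_{kl}$ and $S_{k\ell\ell'}$ are $\mathcal O$-linear combinations of monomials in the $a$'s, of degree less than $e_k+e_l$ and less than $e_k$ respectively.

Let $\mathbf a$ and $\mathbf b$ be monomials in the $a_k$ of positive and of negative height respectively. Let $\langle\mathbf a,\mathbf b\rangle$ be the vacuum expectation of $\mathbf{ab}$ in the Heisenberg algebra with relations $[a_k,a_l]=c_{kl}$. This pairing is the sum of the symmetric powers of $(c_{kl})$. By Lemma \ref{lem:rank}, the generating function of its ranks is $P_{\theta'}$.

\begin{lem}\label{lem:wick}
For every word $\mathbf z$ we have $\varphi_t(\mathbf a\mathbf z'\mathbf b)\in\mathcal O$, and
\[\varphi_t(\mathbf a\mathbf z'\mathbf b)\equiv\langle\mathbf a,\mathbf b\rangle\,\varphi_t(\mathbf z')\mod\delta.\]
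\end{lem}
\begin{proof}
We first show that $\varphi_t$ takes values in $\mathcal O$ on every product obtained by inserting factors $a_k$ into some $\mathbf z'$. We use induction on the total degree of these factors. In degree zero this is Lemma \ref{lem:near}. Otherwise pick one factor $a_k$. Move it to the left end if its height is negative, and to the right end if not. There it contributes zero, by \eqref{equ:phi}. By \eqref{equ:comm}, the commutators produced on the way are $\mathcal O$-linear combinations of products of smaller degree.

It follows that the terms of \eqref{equ:comm} containing $\delta$ contribute zero modulo $\delta$. Now move the factors of $\mathbf a$ to the right, and then the remaining factors of $\mathbf b$ to the left. Only the contractions $c_{kl}$ survive, and this gives the congruence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix $\beta$. For every decomposition $\beta=\beta_1+\beta_2$, choose words $\mathbf y_p,\mathbf z_q$ of weights $\pm\beta_2$ as in Lemma \ref{lem:words}, all in disjoint sets of indeterminates. Consider the matrix with entries
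\[\varphi_t(\mathbf a\,\mathbf y_p'\,\mathbf z_q'\,\mathbf b).\]
Its rows are indexed by the products $\mathbf a\mathbf y'_p$ of weight $\beta$, and its columns by the products $\mathbf z'_q\mathbf b$ of weight $-\beta$. It factors through the pairing \eqref{equ:pairing} for $\varphi_t$. So its rank is at most the coefficient of $e^{-\beta}$ in $\ch L_{\theta'}(\Lambda\Gamma_{t\lambda})$.

By Lemmas \ref{lem:wick} and \ref{lem:near}, the matrix is regular at $\delta=0$. Up to nonzero rescaling of rows and columns, its value there has entries $\langle\mathbf a,\mathbf b\rangle\,\varphi(\mathbf y_p\mathbf z_q)$. This value is block diagonal, with one block for each decomposition of $\beta$. Each block is the tensor product of the Heisenberg pairing in weight $\beta_1$ and the invertible matrix of Lemma \ref{lem:words} for $\beta_2$. Its total rank is thus the coefficient of $e^{-\beta}$ in $P_{\theta'}\cdot\ch L_\theta(\Lambda)$. Specialization cannot increase the rank, and the theorem follows.
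\end{proof}

\begin{thebibliography}{KWWY14}

\bibitem[CGM14]{CGM14} H. Chen, N. Guay and X. Ma, \emph{Twisted Yangians, twisted quantum loop algebras and affine Hecke algebras of type BC}, Trans. Amer. Math. Soc. 366 (2014).

\bibitem[Dr85]{Dr85} V. Drinfeld, \emph{Hopf algebras and the quantum Yang--Baxter equation}, Soviet Math. Dokl. 32 (1985); \emph{A new realization of Yangians and quantized affine algebras}, ibid. 36 (1988).

\bibitem[GTW21]{GTW21} S. Gautam, V. Toledano Laredo and C. Wendlandt, \emph{The meromorphic R-matrix of the Yangian}, arXiv:1907.03525.

\bibitem[GW23]{GW23} S. Gautam and C. Wendlandt, \emph{Poles of finite-dimensional representations of Yangians}, Selecta Math. 29 (2023).

\bibitem[GV93]{GV93} V. Ginzburg and E. Vasserot, \emph{Langlands reciprocity for affine quantum groups of type $A_n$}, Int. Math. Res. Not. (1993).

\bibitem[Go22]{Go22} T. Gombor, \emph{On exact overlaps for $\mathfrak{gl}(N)$ symmetric spin chains}, Nuclear Phys. B 983 (2022).

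\bibitem[GRW17]{GRW17} N. Guay, V. Regelskis and C. Wendlandt, \emph{Representations of twisted Yangians of types B, C, D: I}, Selecta Math. 23 (2017).

\bibitem[GRW19]{GRW19} N. Guay, V. Regelskis and C. Wendlandt, \emph{Equivalences between three presentations of orthogonal and symplectic Yangians}, Lett. Math. Phys. 109 (2019).

\bibitem[HJ12]{HJ12} D. Hernandez and M. Jimbo, \emph{Asymptotic representations and Drinfeld rational fractions}, Compos. Math. 148 (2012).

\bibitem[HZ24]{HZ24} D. Hernandez and H. Zhang, \emph{Shifted Yangians and polynomial R-matrices}, Publ. Res. Inst. Math. Sci. 60 (2024).

\bibitem[HL26]{HL26} B. Huang and K. Lu, \emph{Quasi-split iYangians: minimalistic presentations and coideal structures}, arXiv:2609.08269.

\bibitem[KWWY14]{KWWY14} J. Kamnitzer, B. Webster, A. Weekes and O. Yacobi, \emph{Yangians and quantizations of slices in the affine Grassmannian}, Algebra Number Theory 8 (2014).

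\bibitem[Kn95]{Kn95} H. Knight, \emph{Spectra of tensor products of finite-dimensional representations of Yangians}, J. Algebra 174 (1995).

\bibitem[Li19]{Li19} Y. Li, \emph{Quiver varieties and symmetric pairs}, Represent. Theory 23 (2019).

\bibitem[Lu26]{Lu26} K. Lu, \emph{Classification of twisted Yangians as coideal subalgebras of Yangians}, arXiv:2610.25003.

\bibitem[LZ25]{LZ25} K. Lu and W. Zhang, \emph{A Drinfeld type presentation of twisted Yangians of quasi-split type}, Commun. Contemp. Math. (2025).

\bibitem[Mo07]{Mo07} A. Molev, \emph{Yangians and classical Lie algebras}, Amer. Math. Soc., 2007.

\bibitem[MR02]{MR02} A. Molev and E. Ragoucy, \emph{Representations of reflection algebras}, Rev. Math. Phys. 14 (2002).

\bibitem[MY14]{MY14} E. Mukhin and C. Young, \emph{Affinization of category $\mathcal O$ for quantum groups}, Trans. Amer. Math. Soc. 366 (2014).

\bibitem[Na04]{Na04} H. Nakajima, \emph{Quiver varieties and $t$-analogs of $q$-characters of quantum affine algebras}, Ann. of Math. 160 (2004).

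\bibitem[Na25]{Na25} H. Nakajima, \emph{Instantons on ALE spaces for classical groups, involutions on quiver varieties, and quantum symmetric pairs}, arXiv:2510.13007.

\bibitem[Ne25]{Ne25} A. Negu\c t, \emph{Category $\mathcal O$ for quantum loop algebras}, preprint, 2025.

\bibitem[PPV19]{PPV19} B. Pozsgay, L. Piroli and E. Vernier, \emph{Integrable matrix product states from boundary integrability}, SciPost Phys. 6 (2019).

\bibitem[Re26]{Re26} V. Regelskis, \emph{Universal K-matrices for twisted Yangians}, arXiv:2612.39944.

\bibitem[SSX26]{SSX26} Y. Shen, L. Song and R. Xiong, \emph{On weight modules over truncated shifted iYangians}, arXiv:2607.27596.

\bibitem[Sk88]{Sk88} E. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A 21 (1988).

\bibitem[SY26]{SY26} C. Su and Y. Yang, \emph{Twisted Yangians of type AIII and Steinberg varieties of type C}, arXiv:2603.28084.

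\bibitem[Va00]{Va00} M. Varagnolo, \emph{Quiver varieties and Yangians}, Lett. Math. Phys. 53 (2000).

\end{thebibliography}

\end{document}
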